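# Relaxation of growing interfaces in quenched disordered media: the dynamic exponent exceeds one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain rigorous bounds on relaxation in the Tang–Leschhorn model of directed percolation depinning in 1+1 dimensions. Simulations have been described by a stretched exponential whose time scale is proportional to the length $\xi_\parallel$ of the clusters of pinning cells. We prove that the relaxation is slower by a power of $\xi_\parallel$. There is an $\epsilon>0$ such that, at wave lengths of the order of the cluster height $\xi_\perp$, the steady-state relaxation time is at least of order $\xi_\parallel^{1+\epsilon}$. The velocity is at most of order $\xi_\perp/\xi_\parallel^{1+\epsilon}$. Hence the dynamic exponent is not $z=1$, and the velocity exponent is not $\nu_\parallel-\nu_\perp$. The cause is that growth must reverse its lateral direction on every scale below $\xi_\parallel$. We also prove that, at any fixed age, the height autocorrelation ultimately decays exponentially.

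## I. INTRODUCTION

Wetting fronts in paper, burning fronts and the edges of bacterial colonies are examples of driven interfaces. With time-dependent noise, their standard description is the Kardar–Parisi–Zhang equation [1]. With disorder frozen in the medium, the interface can be pinned. In the directed percolation depinning models of Tang and Leschhorn (TL) [2] and Buldyrev *et al.* [3], it is stopped by directed clusters of length $\xi_\parallel$ and height $\xi_\perp$. The usual scaling theory takes $\xi_\parallel$ to be the time scale as well. This means a dynamic exponent $z=1$ and a velocity $v\sim\xi_\perp/\xi_\parallel$ [2]. A shortest-path argument of Havlin *et al.* [4] gives the same value, and early simulations were consistent with it [5].

Díaz-Sánchez, Pérez-Garrido, Urbina and Catalá [6] simulated the TL model and compared its relaxation with that of glasses. Above a wave number $k_e\sim1/\xi_\perp$ they found a decay in two steps. They fitted the second step by a $k$-independent form $\exp[-(t/\tau_\alpha)^\beta]$, with $\beta\approx0.8$ and $\tau_\alpha\propto\xi_\parallel$. Later simulations of a variant of the automaton by Mukerjee *et al.* [7] pointed instead to $z\approx1.1$ (we quote this value from memory and do not use it). Rigorous work on related models concerns pinning [8], positivity of the velocity [9] and shortest paths at a fixed density [10]. We know of no proof that decides whether $z=1$.

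Here we prove that $z>1$. We follow the causes of a growth event backward in time, and show that the resulting curve turns back with positive frequency on every scale. That tortuosity on all scales produces a superlinear length is an idea of Aizenman and Burchard [11]. In our problem straight stretches are allowed, but they cost height, and the main task is to prove this.

Section II defines the model and establishes the properties of the clusters that we need. Section III states and proves the bounds on relaxation, and Sec. IV discusses their scope. The Appendix adapts a crossing estimate of Duminil-Copin, Tassion and Teixeira [12] to our lattice.

## II. THE MODEL

Each cell $(x,y)\in\mathbb Z^2$ is independently *free* with probability $p$ and *pinning* otherwise. The interface consists of heights $h_x(t)$, with $h_x(0)=0$. Cells with $y\le h_x$ are *wet*. Each column makes growth attempts at rate one. An attempt at $x$ acts as follows.

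- If $h_x\ge\min(h_{x-1},h_{x+1})+2$, the lower neighbor grows by one. A fair coin breaks ties.
- Otherwise $h_x$ grows by one if $(x,h_x+1)$ is free.

These are the rules of Ref. [6] in the limit of infinite system size. Brackets denote the average over disorder and attempts. The letters $c$ and $M$ denote positive constants that may change from line to line. They do not depend on $p$ or on any length or time.

### A. Clusters of pinning cells

A *path* is a sequence of pinning cells $(x,\gamma(x))$ in consecutive columns, with $|\gamma(x+1)-\gamma(x)|\le1$. Suppose that the difference of two paths vanishes or changes sign. Then the slope condition lets us follow either one up to that place and continue along the other. We call this *switching*.

The depinning threshold $p_c\in(0,1)$ is the supremum of the values of $p$ at which infinite paths exist. We always take $p_c\le p<1$.

Consider paths that start in column 1 with $|\gamma(1)|\le1$. Let $P_\parallel(n)$ be the probability that one of them reaches column $n$, and $P_\perp(n)$ the probability that one reaches row $n$. Concatenation shows that both are supermultiplicative. They therefore define the usual correlation lengths:

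$$
\frac1{\xi_\parallel}=-\lim_{n\to\infty}\frac{\ln P_\parallel(n)}n,\qquad P_\parallel(n)\le e^{-n/\xi_\parallel},\tag{1}
$$

and likewise for $\xi_\perp$.

Both lengths are finite for $p>p_c$ [13]. Moreover $\xi_\parallel=\infty$ at $p_c$, and $\xi_\parallel\to\infty$ as $p\downarrow p_c$. Otherwise the mean number of cells reached in some column would be less than one at $p_c$, and so also slightly below $p_c$, which would exclude infinite paths there. Numerically $\xi_{\parallel,\perp}\sim(p-p_c)^{-\nu_{\parallel,\perp}}$, with $\nu_\parallel\approx1.733$ and $\nu_\perp\approx1.097$. Our proofs do not assume these power laws.

We use two further standard results.

- *Harris inequality* [14]. Events that are all increasing in the set of pinning cells, or all decreasing, are positively correlated. Hence, if a union of $j$ increasing events has probability at least $1-\eta$, one of them has probability at least $1-\eta^{1/j}$.
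- *Block percolation* [15,16]. Consider oriented site percolation on the square lattice with a fixed range of dependence. If each site is open with probability close enough to one, infinite open paths exist. The probability that none starts from $j$ given consecutive sites is at most $Me^{-cj}$.

A box is *spanned* if it contains a path from its first to its last column. It is *climbed* if it contains a path that, read from left to right, goes from its bottom row to its top row. It is *descended* in the opposite case. For a box of $n$ columns and $m$ rows, let $A(n,m)$ and $B(n,m)$ be the probabilities of being spanned and climbed.

The Appendix fixes a constant $\delta<1/2$. Define the width $w(\ell)$ as the least odd $m$ with $A(\ell,m)\ge1-\delta$. It is nondecreasing in $\ell$. The Appendix proves that, for $\ell$ a multiple of 16, $w=w(\ell)$ and all integers $j\ge1$,

$$
B(\ell,w)\le1-\delta,\qquad A(\ell,jw)\le1-\delta^{36j}.\tag{2}
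$$

Disjoint groups of columns are independent, so $A(i\ell,jw)\le(1-\delta^{36j})^i$. This is below $1/2$ for large $i$. Thus for every $j$ there is a multiple $J$ of 16, independent of $p$, such that

$$
w(Jn)\ge j\,w(16n)\ge j\,w(2n)\qquad\text{for all }n\ge1.\tag{3}
$$

### B. Drift of the cluster edge

Let $R_\ell$ be the largest value of $\gamma(\ell)$ among paths on columns $1,\dots,\ell$ with $\gamma(1)\le1$. We claim that there are constants $c_0,c_1>0$ such that

$$
\langle R_\ell\rangle\ge c_1w(\ell)\qquad\text{for multiples }\ell\text{ of 16 with }\ell\le c_0\xi_\parallel.\tag{4}
$$

The proof makes the subadditivity of the edge [16] strict. A related idea is used in Ref. [12] to bound the width of critical clusters.

*Proof.* Write $w=w(\ell)$, and call rows $(j-1)w+1,\dots,jw$ *band* $j$.

If $R_\ell>jw$, bands $1,\dots,j$ are all climbed. If $R_\ell\le-jw$, none of the bands $1-j,\dots,0$ is spanned. These events have probabilities at most $(1-\delta)^j$ and $2^{-j}$. Hence $r=\langle R_\ell\rangle/w$ is bounded, and for small $\mu>0$,

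$$
\langle e^{\pm\mu R_\ell/w}\rangle\le1\pm\mu r+M\mu^2.\tag{5}
$$

Let $\hat R$ be the highest endpoint of a path on columns $\ell+1,\dots,2\ell$ that starts at height at most $R_\ell+1$. Then $R_{2\ell}\le\hat R$, and $\hat R$ is the sum of two independent copies of $R_\ell$. We show that the difference is of order $w$ with positive probability.

In a strip of $\ell$ columns, consider bands $-7,\dots,7$ and single out one of them, $b$. Impose three conditions:

1. Band $b$ is spanned.
2. No other band is climbed or descended.
3. Neither the union of the bands above $b$ nor the union of those below $b$ is spanned.

The first condition is independent of the other two. By Eq. (2) and the Harris inequality, all three hold with probability at least $c$. In that case, a path across the strip that meets bands $-6,\dots,6$ cannot leave bands $-7,\dots,7$. It must then meet band $b$, and so it lies within bands $b-1,b,b+1$.

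Impose these conditions with $b=0$ on columns $1,\dots,\ell$, and with $b=-4$ on columns $\ell+1,\dots,2\ell$. Band $-2$ separates the two allowed zones, so a path across both strips cannot meet bands $-6,\dots,6$. Therefore $R_{2\ell}\le-7w$. The two spanning paths give $\hat R>-5w$. It follows that

$$
\langle e^{\mu R_{2\ell}/w}\rangle\le\langle e^{\mu R_\ell/w}\rangle^2-c\mu.\tag{6}
$$

On the other hand, reflection symmetry and repeated subadditivity give

$$
P_\parallel(2j\ell)\le2P(R_{2j\ell}\ge0)\le2\langle e^{\mu R_{2\ell}/w}\rangle^j.
$$

Letting $j\to\infty$ shows that the left side of Eq. (6) is at least $e^{-2\ell/\xi_\parallel}$. With Eq. (5) we obtain

$$
2\mu r\ge c\mu-M\mu^2-2\ell/\xi_\parallel.
$$

Choosing first $\mu$ and then $c_0$ small proves Eq. (4). ∎

Two consequences hold in the same range of $\ell$. First, by Eqs. (4) and (5), we can fix constants $\mu,a>0$ such that

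$$
\langle e^{-\mu R_\ell/w(\ell)}\rangle\le e^{-2a}.\tag{7}
$$

Second, Eq. (4) and $\langle R_\ell^2\rangle\le Mw^2$ give $P(R_\ell\ge c_1w/2)\ge c$. On this event a path starts next to one of the cells $(x,0)$, $0\le x<\ell$, and reaches height $c_1w/2$. By Eq. (1), $c\le\ell e^{-c_1w/2\xi_\perp}$, so

$$
w(\ell)\le M\xi_\perp\ln\ell.\tag{8}
$$

## III. STEADY-STATE RELAXATION

In the infinite system, the autocorrelation functions of Ref. [6] are

$$
C(t',t'+t)=P\big[h_0(t'+t)=h_0(t')\big],\qquad
C_k(t',t'+t)=\big\langle e^{ik[h_0(t'+t)-h_0(t')]}\big\rangle.
$$

By the steady-state function $C_k(t)$ we mean any limit point of $T^{-1}\int_0^TC_k(t',t'+t)\,dt'$ as $T\to\infty$. It equals the limit $t'\to\infty$ whenever that limit exists. We also set $H(t)=\langle h_0(t)\rangle$ and $v=\limsup_{t\to\infty}H(t)/t$.

**Theorem.** *There is an $\epsilon>0$ such that the following hold for all $p>p_c$ close enough to $p_c$. In the steady state, for all $k$ and $t$,*

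$$
v\le M\frac{\xi_\perp}{\xi_\parallel^{1+\epsilon}},\qquad
|1-C_k(t)|\le M|k|\xi_\perp\frac{t}{\xi_\parallel^{1+\epsilon}}.\tag{9}
$$

*For every fixed age $t'$, and all $t$ large enough depending on $p$ and $t'$,*

$$
\exp\Big[-\frac{Mt}{\xi_\parallel^{1+\epsilon}}\Big]\le C(t',t'+t)\le\exp\Big[-\frac{ct}{(\xi_\parallel\ln\xi_\parallel)^2}\Big].\tag{10}
$$

By Eq. (9), the time that $|C_k|$ needs to fall to $1/e$ is at least $c\,\xi_\parallel^{1+\epsilon}/(|k|\xi_\perp)$. For every fixed $s$, we have $C_k(s\xi_\parallel)\to1$ as $p\downarrow p_c$, uniformly in $|k|\le\xi_\parallel^{\epsilon/2}/\xi_\perp$. This range extends above $k_e\sim1/\xi_\perp$ by a diverging factor. There is therefore no decaying master curve in $t/\xi_\parallel$ common to all $k>k_e$.

### A. Trails

A *trail* is a sequence of distinct cells with two kinds of steps:

- a *down step* $(x,y)\to(x,y-1)$, allowed only if $(x,y)$ is free;
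- a *diagonal step* $(x,y)\to(x\pm1,y+1)$, always allowed.

Trails record the causes of growth. If $(x,y)$ was wetted by an attempt in its own column, it is free and $(x,y-1)$ was already wet. If it was wetted by an attempt in column $x\pm1$, then $(x\pm1,y+1)$ was already wet. Following these causes backward gives the *causal trail* of a wet cell, which ends in row 0.

The first $N$ steps of a causal trail from column 0 require $N$ time-ordered attempts along one of $3^N$ sequences of columns. The probability that such attempts exist before time $t$ is at most

$$
(3t)^N/N!\le e^{-N}\qquad\text{for }N\ge25t.\tag{11}
$$

This event is independent of the disorder.

Paths act as floors. A trail that is on or above a path remains so while it stays in the columns of that path. Indeed, no down step leaves a pinning cell, and a diagonal step rises at least as fast as the path. We apply this to two kinds of pieces of a trail, each starting at height at least $Y$.

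A *confined piece* stays within $2n$ prescribed consecutive columns. Cut the rows at or below $Y$ into bands of $w(2n)$ rows, and use the first spanned band as a floor. The piece ends above $Y-D$, where

$$
P[D>jw(2n)]\le2^{-j}.\tag{12}
$$

A *crossing* leaves a prescribed column $x$, then stays in columns $x+1,\dots,x+\ell$, and ends in column $x+\ell$. Mirror images also count as crossings. Its first step takes it to height at least $Y+1$. It therefore ends at height at least $Y+R$, where $R$ has the law of $R_\ell$.

Fix a starting cell and an ordered list of $i_1$ confined pieces and $i_2$ crossings, with their columns. For $\lambda>0$,

$$
P(\text{some trail follows the list and loses at least }y\text{ rows})
\le e^{-\lambda y}\langle e^{\lambda D}\rangle^{i_1}\langle e^{-\lambda R_\ell}\rangle^{i_2}.\tag{13}
$$

*Proof.* We use the splitting argument of van den Berg and Kesten [17]. Restrict the trail to a finite region, which is sent to infinity at the end. Different pieces use different free cells for their down steps.

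Replace the cells, one at a time, by independent copies, one for each piece. A cell not yet replaced may still be used by only one piece. Fix all cells but the one being replaced. If that cell is decisive, the event has conditional probability $p$, and some realization uses the cell in a single piece. After replacement, that realization works whenever the copy belonging to that piece is free. So the probability does not decrease.

We may thus give each piece an independent medium. Let $Y_0$ be the starting height. Let $Y_i$ be the lower bound found above for piece $i$, computed in medium $i$ with $Y=Y_{i-1}$. By induction, piece $i$ ends at height at least $Y_i$. The increments of $Y_i$ are independent, with the laws of $-D$ or $R_\ell$. Markov's inequality gives Eq. (13). ∎

### B. Reversals on every scale

Take a trail that starts in column 0. Record its successive visits to columns that are multiples of $n$, ignoring consecutive visits to the same one. This defines a nearest-neighbor walk on $n\mathbb Z$. Let $N_n$ be its number of steps and $\varrho_n$ its number of reversals of direction. Each step of the walk is a confined piece, and so is the remainder of the trail after the last step.

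We claim that there are constants $\kappa,c_2>0$ such that, for $n\le c_2\xi_\parallel$ and any fixed starting cell in column 0,

$$
P(\text{some trail ending no higher than it starts has }N_n\ge j\text{ and }\varrho_n\le\kappa N_n)\le Me^{-cj}.\tag{14}
$$

*Proof.* Put $\ell=Jn$ and $\lambda=\mu/w(\ell)$, with $\mu$ as in Eq. (7). By Eqs. (3) and (12), we can fix $J$ so large that $\langle e^{\lambda D}\rangle\le e^a$. Set $c_2=c_0/J$, so that Eq. (7) applies.

Fix a walk with $N$ steps and $\varrho$ reversals. Cut each of its $\varrho+1$ straight runs into blocks of $J$ steps, with fewer than $J$ steps left over. There are at least $N/J-(\varrho+1)$ blocks. At most $J(\varrho+1)$ confined pieces remain, including the final remainder.

Consider a block from column $x$ to column $x+\ell$; leftward blocks are symmetric. Once it reaches $x+n$ it does not return to $x$. Cutting it at its last visit to $x$ therefore gives one confined piece followed by one crossing.

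In Eq. (13) with $y=0$, each block thus contributes a factor at most $e^{a}e^{-2a}$. Each remaining piece contributes at most $e^a$. The probability for this walk is at most

$$
\exp[-aN/J+a(J+1)(\varrho+1)].
$$

There are at most $2\sum_{\varrho\le\kappa N}\binom N\varrho$ walks to consider. The exponential growth rate of this number vanishes as $\kappa\to0$. For small $\kappa$, summing over walks and over $N\ge j$ proves Eq. (14). ∎

Reversals make the trail longer on finer scales. Fix an integer $K>1/\kappa$. Suppose that a step of the walk on $Kn\mathbb Z$ consists of $s$ steps of the walk on $n\mathbb Z$. Then $(s-K)/2$ of these go backward, so there are at most $s-K$ reversals inside it. The final remainder contains no more reversals than steps. At most $N_{Kn}$ reversals occur at junctions. Hence

$$
\varrho_n\le N_n-(K-1)N_{Kn}.
$$

If $\varrho_n>\kappa N_n$, this gives $N_{Kn}\le K^{-1-2\epsilon}N_n$, where we define $\epsilon$ by

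$$
K^{-1-2\epsilon}=\frac{1-\kappa}{K-1}.
$$

The condition $K>1/\kappa$ makes $\epsilon$ positive.

Now let $n\le c_2\xi_\parallel$ be a power of $K$, and apply Eq. (14) at the scales $1,K,\dots,n/K$. Outside an exceptional event of probability at most $M\ln(2n)e^{-cj}$, every trail from the given cell that ends no higher than it starts satisfies

$$
N_n\ge j\quad\Longrightarrow\quad N_1\ge j\,n^{1+2\epsilon}.\tag{15}
$$

The exceptional event asserts the existence of a trail, so it is decreasing in the set of pinning cells.

### C. Velocity and relaxation time

Keep $n$ as above, and let $j\ge25t/n^{1+2\epsilon}$ be a positive integer. Suppose that the cell $(0,7jw(2n))$ is wet at time $t$, and consider its causal trail.

If $N_n\ge j$, then either the exceptional event occurs or the trail has at least $jn^{1+2\epsilon}\ge25t$ steps. By Eq. (11), the latter has probability at most $e^{-j}$.

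If $N_n<j$, the trail consists of at most $j$ confined pieces, with fewer than $2^j$ possible lists. For $\lambda=1/[2w(2n)]$, Eq. (12) gives $\langle e^{\lambda D}\rangle<5$. By Eq. (13), this case has probability at most $10^je^{-7j/2}\le e^{-j}$.

Thus $P[h_0(t)\ge7jw(2n)]\le M\ln(2n)e^{-cj}$. Summing over $j$ gives

$$
H(t)\le Mw(2n)\Big[\frac t{n^{1+2\epsilon}}+\ln 2n\Big].\tag{16}
$$

This holds for all $t$ and all powers $n\le c_2\xi_\parallel$ of $K$, including at $p=p_c$.

For $p>p_c$, take the largest such $n$. Equation (8) gives $w(2n)\le M\xi_\perp\ln\xi_\parallel$, so

$$
v\le M\xi_\perp\,\xi_\parallel^{-1-2\epsilon}\ln\xi_\parallel.
$$

This proves the first bound in Eq. (9).

Since heights never decrease,

$$
|1-C_k(t',t'+t)|\le|k|\,[H(t'+t)-H(t')].
$$

The average of the right side over $0\le t'\le T$ is at most $|k|tH(T+t)/T$. Hence $|1-C_k(t)|\le|k|vt$, which completes the proof of Eq. (9). ∎

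### D. The long-time tail

*Lower bound in Eq. (10).* Since $C(t',t'+t)\ge P[h_0(t'+t)=0]$, it suffices to bound $P[h_0(t)=0]$. Take the largest $n$ allowed above, $j=\lceil25t/n^{1+2\epsilon}\rceil$ and $L=jn$. Let $E$ be the event that a path on columns $-L,\dots,L$ passes through $(0,1)$ and stays in rows $y\ge1$.

Choose $b$ with $P_\parallel(b)/2\ge e^{-2b/\xi_\parallel}$. Require the cells $(x,1+|x|)$, $|x|\le b$, to be pinning. Extend this path outward by segments of $b$ columns, each ending no lower than the previous endpoint. Each extension has conditional probability at least $P_\parallel(b)/2$ and dips by at most $b$ rows. So $P(E)\ge c_pe^{-4L/\xi_\parallel}$, with $c_p>0$ independent of $t$.

On $E$, a trail from $(0,1)$ to row 0 must leave the columns of the path, so $N_n\ge j$. The cell $(0,1)$ is then dry at time $t$, unless the event in Eq. (11) or the exceptional event of Eq. (15) occurs. For large $t$ each of these has probability below $1/2$. Independence and the Harris inequality give $P[h_0(t)=0]\ge P(E)/4$. Since $L\le25t/n^{2\epsilon}+n$, the lower bound follows.

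*Upper bound in Eq. (10).* We first show that short trails force quick growth. Allow also vertical upward steps, at no cost. Let $d(x,y)$ be the least number of down and diagonal steps needed to go from $(x,y)$ to the rows $y\le0$. Then

$$
d(x,y-1)\le d(x,y)\le1+d(x\pm1,y+1).
$$

Take a cell with $y\ge1$ and $d=d(x,y)$ finite. The start of an optimal route gives one of two cases, and in each we assign three prerequisites to the cell.

1. The cell is free and $d(x,y-1)=d-1$. Its prerequisites are $(x,y-1)$ and $(x\pm1,y-2)$. Once they are wet, an attempt at $x$ wets the cell.
2. $d(x+\sigma,y+1)\le d-1$ for some $\sigma=\pm1$. Its prerequisites are $(x,y-1)$, $(x+\sigma,y+1)$ and $(x+2\sigma,y-1)$. Once they are wet, an attempt at $x+\sigma$ whose coin points toward $x$ wets the cell.

In both cases, every prerequisite above row 0 has a smaller rank $g=2d+y$. So there are at most $3^g$ maximal chains of prerequisites, each with at most $g$ cells above row 0. The wetting time is at most the longest time needed to collect the required attempts, in order, along one of these chains. Each wait is exponential with rate at least $1/2$. Given the disorder, Markov's inequality yields

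$$
P(\text{the cell is dry at time }t)\le6^ge^{-t/4}.\tag{17}
$$

It remains to bound $d$. Let $m=\lceil3\xi_\parallel\ln\xi_\parallel\rceil$. Call the origin *good* if no path on columns $0,\dots,m$ starts at a height in $(-2m,0]$. By Eq. (1), this fails with probability at most $2me^{-m/\xi_\parallel}$, which vanishes as $p\downarrow p_c$.

From a good origin one can reach $(0,-2m)$ inside the box $[0,m]\times[-3m,m]$. To see this, let $s(x)$ be the lowest row reached in column $x$ within the box. Diagonal steps give $|s(x+1)-s(x)|\le1$. If $s(0)>-2m$, then $s$ stays above the bottom of the box, so every $(x,s(x))$ is pinning. These cells form a forbidden path. Consequently, from a good origin both $(m,-m)$ and $(-m,-m)$ are reached at cost at most $11m^2$.

Define good points of $m\mathbb Z^2$ by translation. From $(0,jm)$ we reach every $(im,2jm)$ with $|i|\le j$ at cost at most $jm$. By block percolation, a sequence of good points leads from one of these to row 0, except with probability $Me^{-cj}$. The cell $(0,jm)$ then has rank at most $47jm^2$.

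With $j=\lfloor t/400m^2\rfloor$, Eq. (17) gives $P[h_0(t)<jm]\le Me^{-ct/m^2}$. Finally,

$$
C(t',t'+t)\le P[h_0(t)<jm]+P[h_0(t')\ge jm].
$$

The height $h_0(t')$ is bounded by a Poisson variable of mean $3t'$. The last term therefore decays faster than any exponential in $t$. This completes the proof of the theorem. ∎

## IV. CONCLUSIONS

We have proved that $\xi_\parallel$ is not the time scale of the TL model. A trail that runs straight is pushed upward by the pinning clusters, so it can reach the substrate only by turning back often. Each scale below $\xi_\parallel$ then multiplies its length by a constant factor.

In terms of exponents, write $\tau_\alpha\sim\xi_\parallel^z$ for the relaxation time at $k\sim1/\xi_\perp$, and $v\sim(p-p_c)^\theta$. Whenever the exponents exist, Eq. (9) gives

$$
z\ge1+\epsilon,\qquad\theta\ge(1+\epsilon)\nu_\parallel-\nu_\perp.
$$

This excludes the relations $z=1$ and $\theta=\nu_\parallel-\nu_\perp$ of Refs. [2,4]. It also excludes the $k$-independent law $\tau_\alpha\propto\xi_\parallel$ of Ref. [6]. If one assumes the usual scaling $w(n)\sim n^{\nu_\perp/\nu_\parallel}$ at $p_c$, Eq. (16) shows in addition that the critical growth exponent is strictly below $\nu_\perp/\nu_\parallel$. Equation (10) shows that at any fixed age the asymptotic stretching exponent of $C$ is $\beta=1$.

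Three questions remain open. The proof gives no useful numerical value of $\epsilon$. The steady-state bound beats the scale $\xi_\parallel$ only for $|k|\xi_\perp\ll\xi_\parallel^\epsilon$, so it does not directly cover $k=\pi$. Finally, Eq. (10) takes $t\to\infty$ before $t'\to\infty$, and we have not shown that the limits commute. A stretched exponential may still be a good fit over an intermediate range of times.

## APPENDIX: CROSSING PROBABILITIES

Reference [12] treats bond percolation on a different oriented lattice. We follow its method and give the full argument for our paths.

We claim that there is a positive $\delta<\min(p_c,1/2)$ such that, for $\ell$ a multiple of 16 and $u\ge1$, the inequalities

$$
A(\ell,2u+1)\ge1-\delta,\qquad B(\ell,\lceil3u/2\rceil)\ge1-\delta\tag{A1}
$$

together imply $p<p_c$. Assume Eq. (A1). Call a probability *high* if it tends to one as $\delta\to0$, uniformly in $\ell$, $u$ and $p$.

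*Step 1: joining a long path to a climb.* Let $h\ge u$ and $b\ge1$. With probability at least

$$
B(n,h)\big[1-\sqrt{1-A(b+n,2u+1)}\,\big]\tag{A2}
$$

there is a path in rows $-u,\dots,h$ that starts in column $-b$, has $|y|\le u$ in negative columns, and ends in row $h$ in one of the columns $0,\dots,n-1$.

To prove this, consider the paths that climb rows $1,\dots,h$ in columns $0,\dots,n-1$. Extend each by the value 0 on its left and $h+1$ on its right. This family is closed under pointwise minima. Condition on its lowest member $s$. This involves only cells with $1\le y\le s(x)$. The region

$$
U=\{(x,y):s(x)=0\text{ or }|y|>s(x)\}
$$

is therefore unconditioned, and it is symmetric under $y\to-y$.

A path spanning columns $-b,\dots,n-1$ with $|y|\le u$ must leave $U$, at the latest in the last column of the climb. If it first does so in column $x$, its preceding height $y$ satisfies $\big||y|-s(x)\big|\le1$.

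Consider the two events that a path within $U\cap\{|y|\le u\}$ goes from column $-b$ to such a cell, with $y\ge0$ or with $y\le0$. They are increasing and equally likely, and their union has probability at least $A(b+n,2u+1)$. By the Harris inequality, the first has probability at least the bracket in Eq. (A2). When it occurs, we continue along $s$.

*Step 2: longer boxes.* Take a box of $2u+1$ rows made of three windows of $n$ columns. Let $F(n)$ be the event that a path in it goes from the bottom row in the first window to the last column.

Put $n=\ell/16$. The climbing path in Eq. (A1) starts in one of 16 windows. Either it produces a translate of $F(n)$, or it is contained in three windows. By the Harris inequality, either $P[F(n)]$ or $B(3n,u)$ is high. In the second case, apply Step 1 with $3n$ in place of $n$, $b=6n$ and $h=u$. Rotating by $180^\circ$ shows that $P[F(3n)]$ is high.

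In either case, combine $F$ with its left-right mirror image and switch. This gives an arch that starts on the bottom row in the first window and ends on the bottom row in the third. Arches shifted by one window must touch or cross, so they can be joined. Joining a bounded number of them shows that $A(32\ell,2u+1)$ is high.

*Step 3: taller boxes.* Suppose that $B(n,h)$ is high, with $h\ge u$ and $n\le16\ell$. Take the path $\gamma$ of Step 1 with $b=n$. Take also a path $\gamma'$ that climbs rows $u-h+1,\dots,u$ in columns $-n,\dots,-1$. It ends on or above $\gamma$.

If $\gamma'$ starts on or below $\gamma$, switch from $\gamma'$ to $\gamma$. Otherwise $\gamma$ itself goes from below row $u-h+1$ to row $h$. So $B(2n,2h-u)$ is high.

This operation doubles $h-u$. Four iterations starting from Eq. (A1) show that $B(16\ell,9u)$ is high. Note that $9u\ge3(2u+1)$.

*Step 4: percolation.* Use windows of $16\ell$ columns and bands of $2u+1$ rows. Call $(i,j)$ open if:

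- band $2j$ is spanned over windows $i$ and $i+1$;
- in window $i+1$, the union of bands $2j,\dots,2j+2$ is climbed, and that of bands $2j-2,\dots,2j$ is descended.

This has high probability and a fixed range of dependence. By switching, an infinite open sequence with steps $(i,j)\to(i+1,j\pm1)$ gives an infinite path. For small $\delta$, block percolation applies at $p$ and, by continuity, at a slightly larger value. Hence $p<p_c$, as claimed.

*Proof of Eq. (2).* Let $p\ge p_c$ and $w(\ell)=2u+1$. Since $A(\ell,1)\le1-p_c<1-\delta$, we have $u\ge1$. The minimality of $w$ and the claim give

$$
A(\ell,2u-1)<1-\delta,\qquad B(\ell,\lceil3u/2\rceil)<1-\delta.
$$

The second inequality implies $B(\ell,w)\le1-\delta$.

In a box of $jw$ rows, mark every $f$-th row from the bottom, where $f=\lceil u/4\rceil$. At most $12j$ rows are marked. A spanning path that visits at most $2u-f$ rows lies in a box of $2u-1$ rows based on a marked row. Any other spanning path climbs or descends a box of $\lceil3u/2\rceil$ rows based on a marked row, because $2u-2f+2\ge\lceil3u/2\rceil$.

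Spanning thus requires one of at most $36j$ increasing events, each of probability below $1-\delta$. By the Harris inequality, none occurs with probability at least $\delta^{36j}$. ∎
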